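# An Optimal Quantum Bound On Gravitational Baryogenesis Of Vacuum Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the uncertainty principle limits the asymmetry that gravitational baryogenesis can produce. The bound holds for every baryon-violating interaction and to all orders in the coupling. It assumes that baryon number fluctuations do not exceed those of an ideal plasma, and under this assumption it cannot be improved. We solve the evolution of entropy in vacuum inflation in closed form. The largest possible baryon-to-entropy ratio is at least seven times smaller than the earlier equilibrium estimate, and a Planck-scale cutoff cannot give the observed value. We also obtain the optimal bound for all universes made of radiation and decaying fluids. For a Standard Model plasma, the present limit on tensor modes excludes a Planck-scale cutoff in this whole class.

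## I. INTRODUCTION

In the vacuum inflation model, the early expansion is driven by the quantum potential of the Wheeler–DeWitt equation [1]. Hawking radiation from the horizon supplies the matter, and inflation ends when the quantum potential falls off [2]. This radiation contains particles and antiparticles in equal numbers, so the model needs a separate source of baryon asymmetry.

The value to be explained is [3]

$$
Y\equiv\frac{n_B}{s}\simeq 8.7\times10^{-11}, \tag{1}
$$

where $n_B$ is the net baryon density and $s$ is the entropy density. Sakharov's conditions for producing it are baryon number violation, C and CP violation, and a departure from equilibrium [4]. A time-dependent background coupled to the baryon current can take the place of the last two [5]. In gravitational baryogenesis [6] this background is the Ricci scalar $\mathcal R=12H^2+6\dot H$, and the interaction is

$$
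\int d^4x\sqrt{-g}\,(\partial_\mu\theta)J^\mu,\qquad \theta=\frac{\mathcal R}{M_*^2}. \tag{2}
$$

The cutoff $M_*$ includes any dimensionless coefficient. Usually $\dot\theta$ is treated as a chemical potential. This has been done for cosmologies with particle production or a running vacuum [7,8], and with Boltzmann equations for particular reheating histories [9].

Huang and Cai applied Eq. (2) to vacuum inflation [10]. They let the comoving baryon number follow its equilibrium value and froze it at the maximum. For $M_*$ equal to the reduced Planck mass they found $Y\approx1.88\times10^{-10}$ and concluded that the mechanism is sufficient. Mandel later showed that the maximum of the equilibrium value is an upper bound for any relaxation rate in a linear Boltzmann equation (Eq. (11) of Ref. [11]). He also found sharp bounds for an entropy-driven source with a fixed reaction history [12].

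To our knowledge, the bound of Ref. [11] is the best one available for Eq. (2) with an arbitrary rate. It has two limitations. It diverges when the curvature changes abruptly. It also relies on the chemical potential picture, which can fail for a rapidly varying source [13]. The second point matters in vacuum inflation, where the temperature is only about a tenth of the Hubble rate.

In this paper we bound the asymmetry directly from the Schrödinger equation. The tool is Robertson's uncertainty relation [14], used as it is in quantum metrology to limit the response to a parameter of the Hamiltonian [15,16]. That technique is not ours. What is new is the resulting bound on baryogenesis, its optimality at fixed charge fluctuations, and its evaluation for vacuum inflation and for whole classes of expansion histories.

We set $\hbar=c=k_B=1$ and write $M_P=(8\pi G)^{-1/2}$.

## II. Quantum Bound On Gravitational Baryogenesis Of Vacuum Inflation

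As in Ref. [10], the metric is a given flat Friedmann background and the radiation has a constant number $g_*$ of degrees of freedom. We work in a large periodic comoving box. Let $N$ be the baryon number in the box and $S$ the entropy, with final value $S_f$. For an ideal plasma, $s=2\pi^2g_*T^3/45$ and $n_B=g_b\mu T^2/6$. The equilibrium baryon number at $\mu=\dot\theta$ is therefore

$$
N_{\rm eq}=\kappa S\,\frac{\dot\theta}{T},\qquad \kappa=\frac{15g_b}{4\pi^2g_*}. \tag{3}
$$

We first find the entropy and the curvature. We then bound the baryon number, and finally evaluate the baryon-to-entropy ratio.

**Entropy and curvature.** Let $p$ be the ordering parameter of the model, and put $\delta=p+2$ and $\nu=6-2\delta$. Equations (11) and (13) of Ref. [2] give the Hubble rate throughout inflation and its exit:

$$
H=\frac{H_e\,x^{-\delta/\nu}}{1+x},\qquad x=\left(\frac{a}{a_e}\right)^{\nu}. \tag{4}
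$$

In units with $G=1$, the constants are $a_e^{1-p}=(1-p)C_2/C_1$ and $H_e=(4\pi/3)(C_1/C_2)a_e^{-\delta}$. The parameters fitted in Ref. [2] are $\delta=0.013$ and $C_1/C_2=8.6\times10^{-7}$. They give

$$
a_e\simeq155,\qquad H_e^2/M_P^2\simeq2.86\times10^{-10}. \tag{5}
$$

The radiation density obeys [10]

$$
\dot\rho=\frac{g_*H^5}{640\pi^2}-4H\rho . \tag{6}
$$

Equation (4) omits the term $\rho/3M_P^2$ in $H^2$. By Eq. (6), this term adds only $g_*H^4/(640\pi^2M_P^2)$ to $\mathcal R$. Its effect on the results below is of relative order $H^2/M_P^2$, and we neglect it.

Equation (6) says that $d(a^4\rho)/d\ln a\propto a^4H^4$. Introduce

$$
u=\frac{x}{1+x},\qquad \alpha=\frac{4-4\delta}{\nu},\qquad \beta(u)=\int_0^u v^{\alpha-1}(1-v)^{3-\alpha}dv .
$$

Integrating, and using $\rho=\pi^2g_*T^4/30$ and $S\propto(a^4\rho)^{3/4}$, we obtain

$$
T^4=\frac{3H_e^4}{64\pi^4\nu}\,x^{-4/\nu}\beta(u),\qquad
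\frac{S}{S_f}=\left[\frac{\beta(u)}{\beta(1)}\right]^{3/4}. \tag{7}
$$

Here $\beta(1)=\pi(1-\alpha)(2-\alpha)(3-\alpha)/(6\sin\pi\alpha)$. For $\delta=0.013$ we have $\alpha=0.66086$ and $\beta(1)=0.6357$.

The first Hubble flow function is $\epsilon=-\dot H/H^2=\delta+\nu u$. With $b=2\delta/\nu=0.004352$, the curvature and its derivative are

$$
\mathcal R=\frac{12H_e^2}{1+b}\,x^{-b}(1-u)^2\left(1-\frac b2-3u\right), \tag{8}
$$

$$
\dot{\mathcal R}=-6H^3\left[2\epsilon(2-\epsilon)+\nu^2u(1-u)\right]. \tag{9}
$$

The bracket in Eq. (9) is a concave quadratic in $u$, positive at $u=0$ and negative at $u=1$. Hence $\mathcal R$ decreases to a single negative minimum $\mathcal R_m$ and then rises to zero.

These formulas reproduce the earlier estimate. At $u=0.21$ they give $|\dot{\mathcal R}|=23.2H_e^3$, $T=0.0965H_e$ and $S/S_f=0.763$. Therefore

$$
Y_{\rm eq}\equiv\max_t\frac{|N_{\rm eq}|}{S_f}\ge183\,\kappa\,\frac{H_e^2}{M_*^2}. \tag{10}
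$$

For $g_b=1$, $g_*=106.75$ and $M_*=M_P$, the right side is about $1.87\times10^{-10}$. This agrees with the numerical result $1.88\times10^{-10}$ of Ref. [10], whose dilution factor is $0.77$.

**Baryon number.** For homogeneous $\theta$, the Hamiltonian is the $\lambda=1$ member of the family

$$
\hat{\mathcal H}_\lambda(t)=\hat{\mathcal H}_0(t)-\lambda\,\dot\theta(t)\,\hat N,\qquad 0\le\lambda\le1. \tag{11}
$$

The operator $\hat{\mathcal H}_0(t)$ is arbitrary. It contains all fields, the expansion, particle creation and every baryon-violating interaction. For charged scalars it also contains the CP-even term of order $\dot\theta^2$ from the Legendre transformation. We fix any initial state at $t_i$, pure or mixed, and write $N_\lambda$ for the mean baryon number at $t_f$.

*Suppose that the standard deviation of $\hat N$ is at most $\sigma(t)$ for all $t\in[t_i,t_f]$ and all $\lambda\in[0,1]$. Then*

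$$
|N_1-N_0|\le2\,\sigma(t_f)\int_{t_i}^{t_f}\sigma(t)\,|\dot\theta|\,dt . \tag{12}
$$

To prove this, let $U_\lambda(t)$ be the evolution operator and $\hat N_\lambda(t)=U_\lambda^\dagger\hat NU_\lambda$. The Schrödinger equation gives

$$
\partial_t\left(U_\lambda^\dagger\partial_\lambda U_\lambda\right)=i\dot\theta\,\hat N_\lambda(t).
$$

It follows that $\partial_\lambda U_\lambda(t_f)=iU_\lambda(t_f)\hat X_\lambda$, and so

$$
\frac{dN_\lambda}{d\lambda}=i\left\langle[\hat N_\lambda(t_f),\hat X_\lambda]\right\rangle,\qquad
\hat X_\lambda=\int_{t_i}^{t_f}\dot\theta\,\hat N_\lambda(t)\,dt. \tag{13}
$$

Robertson's relation states that $|\langle[\hat A,\hat B]\rangle|\le2\,\Delta A\,\Delta B$ for Hermitian operators in any state, where $\Delta$ denotes the standard deviation. The standard deviation is a seminorm, so $\Delta X_\lambda\le\int\sigma|\dot\theta|\,dt$. Thus $|dN_\lambda/d\lambda|$ is bounded by the right side of Eq. (12). Integrating over $\lambda$ completes the proof.

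*Equation (12) cannot be improved for any smooth positive $\sigma$ and any smooth $\theta$ whose derivative changes sign finitely often.*

To see this, treat the macroscopic charge as a continuous variable with a conjugate phase, $[\hat\varphi,\hat N]=i$. Define $\hat\xi=\hat N/\sigma$ and $\hat\zeta=2\sigma\hat\varphi$, and choose

$$
\hat{\mathcal H}_0=-\frac{\dot\sigma}{2\sigma}(\hat N\hat\varphi+\hat\varphi\hat N)+\frac{\Omega(t)}{4}(\hat\xi^2+\hat\zeta^2). \tag{14}
$$

This Hamiltonian is even under CP, which reverses both $\hat N$ and $\hat\varphi$. The Heisenberg equations of Eq. (11) are

$$
\frac{d\hat\xi}{dt}=-\Omega\hat\zeta,\qquad \frac{d\hat\zeta}{dt}=\Omega\hat\xi-2\lambda\sigma\dot\theta . \tag{15}
$$

Start in the centered Gaussian state with unit covariance matrix. Equation (15) only rotates and displaces this state. Hence $\Delta N=\sigma(t)$ for all $t$ and $\lambda$, and $N_0=0$.

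Now let $\Omega$ consist of short pulses. A rotation by $\pi$ at each sign change of $\dot\theta$ makes all displacements of $\hat\zeta$ add, as in a spin echo (compare Ref. [16]). A final rotation by $\pi/2$ transfers the displacement to $\hat\xi$. As the pulses shorten, $|N_1|$ tends to the right side of Eq. (12). Other final angles give every smaller value, with either sign.

**Charge fluctuations.** The ideal plasma behind Eq. (3) has $(\Delta N)^2=T\,\partial N/\partial\mu=\kappa S$. Our physical assumption is that the fluctuations are no larger than this:

$$
(\Delta N)^2\le\kappa S(t). \tag{16}
$$

We do not require chemical equilibrium, a decoupling temperature or a kinetic equation. To first order in $\theta$, Eq. (16) is needed only at $\lambda=0$.

In a continuum theory, the charge at a sharp time also has virtual fluctuations that grow with the ultraviolet cutoff. Those much faster than the source need not be counted in Eq. (16). For smooth $\dot\theta$ of compact support we can write $\hat X_\lambda=\int\eta\,\bar N_\lambda\,dt$, where

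$$
\bar N_\lambda=(1-\tau^2\partial_t^2)^{-n}\hat N_\lambda,\qquad \eta=(1-\tau^2\partial_t^2)^{n}\dot\theta .
$$

Here $\bar N_\lambda$ is the charge averaged over a time of order $\tau$. The final charge in Eq. (13) may likewise be averaged over later times. The same proof then applies to the averaged charges, with $\eta$ in place of $\dot\theta$. This replacement is a small correction when $\theta$ varies slowly on the scale $\tau$.

We take Eq. (2) to be the only source of asymmetry, so that $N_0=0$. Equations (12) and (16) give our main result:

$$
\boxed{\;|Y|\le\frac{2\kappa\,\mathcal J}{M_*^2},\qquad \mathcal J=\int\sqrt{\frac{S(t)}{S_f}}\;|\dot{\mathcal R}|\,dt\;} \tag{17}
$$

By the example (14), the right side is the supremum over all Hamiltonians and states that satisfy Eq. (16). It depends on the background and on $\kappa$, but not on how baryon number is violated.

**The ratio in vacuum inflation.** We now show that, for $\delta=0.013$,

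$$
10H_e^2<\mathcal J<13H_e^2. \tag{18}
$$

For the upper bound, note that $\beta(u)\le u^\alpha/\alpha$ and that $\alpha\beta(1)=0.420$ exceeds $4^{-\alpha}=0.400$. Equation (7) then gives

$$
\sqrt{S/S_f}\le\min\{1,(4u)^k\},\qquad k=3\alpha/8=0.24782 .
$$

The minimum of $\mathcal R$ lies beyond $u=1/4$. We use the weight $(4u)^k$ below that point and the weight $1$ above it. Integrating by parts, with no boundary term at $u=0$ because $k>b$, we find

$$
\mathcal J\le k\,4^k\int_0^{1/4}u^{k-1}\mathcal R\,du+2|\mathcal R_m| . \tag{19}
$$

On this interval Eq. (8) gives $\mathcal R\le12H_e^2u^{-b}(1-5u+7u^2-3u^3)$. With $j=k-b=0.24347$, the first term of Eq. (19) is at most

$$
12H_e^2\,k\,4^b\left[\frac1j-\frac{5}{4(j+1)}+\frac{7}{16(j+2)}-\frac{3}{64(j+3)}\right]<12H_e^2\times0.8186 .
$$

Wherever $\mathcal R<0$ we have $x>0.49$, and hence $x^{-b}<1+b$. Maximizing the remaining cubic in Eq. (8) gives

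$$
|\mathcal R_m|\le12H_e^2\,\frac{4(2+b/2)^3}{243}<12H_e^2\times0.1322 .
$$

The total is less than $12H_e^2\times1.0830<13H_e^2$.

For the lower bound, we use the fact that $S$ increases. At $u=0.01$, $0.1$ and $0.21$, the weight $\sqrt{S/S_f}$ exceeds $0.44$, $0.75$ and $0.87$. At the same points $\mathcal R/12H_e^2$ equals $0.963$, $0.568$ and $0.230$, and at $u=5/9$ it is below $-0.131$. A lower Riemann sum gives

$$
\frac{\mathcal J}{12H_e^2}>0.44\times0.39+0.75\times0.33+0.87\times0.49>0.84 ,
$$

which proves Eq. (18).

The largest possible asymmetry therefore satisfies

$$
20\,\kappa\frac{H_e^2}{M_*^2}<Y_{\max}<26\,\kappa\frac{H_e^2}{M_*^2}. \tag{20}
$$

Comparison with Eq. (10) gives $Y_{\max}<Y_{\rm eq}/7$, whatever the values of $g_b$, $g_*$, $H_e$ and $M_*$. For the parameters that reproduce Ref. [10],

$$
|Y|<2.7\times10^{-11}\,(M_P/M_*)^2 . \tag{21}
$$

With a Planck-scale cutoff this is less than a third of the observed value. The largest cutoff for which some interaction obeying Eq. (16) can give Eq. (1) lies between $0.48M_P$ and $0.56M_P$.

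The reason for the difference can be seen in the relaxation equation

$$
\dot N=-\Gamma\,(N-N_{\rm eq}). \tag{22}
$$

A sudden step $\Delta\theta$ produces a charge $\kappa S(\Gamma/T)\Delta\theta$ in this equation, whereas Eq. (12) allows at most $2\kappa S\Delta\theta$. Following $N_{\rm eq}$ through the exit from inflation requires $\Gamma\gg H\approx8T$. A plasma with thermal charge fluctuations cannot respond that strongly.

**Decaying fluids.** Equation (17) also gives bounds that do not depend on the details of the expansion. From here on we assume Einstein gravity. We start at the time when the CMB pivot scale leaves the horizon and call the Hubble rate at that time $H_I$. Any earlier charge is diluted by inflation. We write $\rho_I=3M_P^2H_I^2$.

Consider radiation together with any number of components having constant equations of state $-1\le w_i\le1$. Each may transfer energy to the radiation at an arbitrary rate $D_i(t)\ge0$:

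$$
\dot\rho_i+3H(1+w_i)\rho_i=-D_i,\qquad \dot\rho+4H\rho=\sum_iD_i . \tag{23}
$$

We require the components with $w_i<1/3$ to decay completely. This class contains the constant-$w$ histories of Ref. [6] and a vacuum energy decaying into radiation.

*For every such universe obeying Eq. (16),*

$$
\mathcal J\le\frac{96}{11}H_I^2,\qquad |Y|\le\frac{192}{11}\,\kappa\,\frac{H_I^2}{M_*^2}, \tag{24}
$$

*and both constants are optimal.*

To prove this, let $A$ be the total density of the components with $w_i<1/3$, and let $Z$ be that of the other components. Every $\rho_i$ is nonincreasing, and $M_P^2\mathcal R=\sum_i(1-3w_i)\rho_i$. Therefore

$$
M_P^2|d\mathcal R|\le4|dA|+2|dZ| .
$$

By Eq. (23), $a^4(\rho+A)$ never decreases, and it tends to the final value of $a^4\rho$. The total density never increases, so $\rho+A\le\rho_I-Z$. These two facts give

$$
\sqrt{\frac S{S_f}}\le\left(\frac{\rho}{\rho+A}\right)^{3/8}\le f\equiv\left(1-\frac{A}{\rho_I-Z}\right)^{3/8}.
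$$

Now define

$$
\Phi(A,Z)=\frac{32}{11}\left[\rho_I-(\rho_I-Z)f^{11/3}\right].
$$

Since $0\le f\le1$, this function lies between $0$ and $32\rho_I/11$. Its derivatives are

$$
\partial_A\Phi=4f,\qquad \partial_Z\Phi=4f-\frac{12}{11}f^{11/3}\ge2f .
$$

Along the evolution we therefore have $M_P^2\sqrt{S/S_f}\,|d\mathcal R|\le-d\Phi$. Integration gives $M_P^2\mathcal J\le32\rho_I/11$, which is Eq. (24). Equality is approached when a vacuum energy $\rho_I$ turns into radiation in much less than a Hubble time, because then $Z=0$ and $\sqrt{S/S_f}=f$.

**A rolling scalar.** Consider next a canonical scalar that can lose energy to radiation. Suppose that its potential energy $V\ge0$ never increases along the trajectory, and that $\mathcal R\to0$ at late times. With $K$ the kinetic energy, $M_P^2\mathcal R=4V-2K$.

Energy conservation gives $dK\le|dV|$, so the total decrease of $M_P^2\mathcal R$ is at most $6V(t_i)$. The total increase equals the total decrease minus the initial value $4V(t_i)-2K(t_i)$. The total variation is thus at most $8V(t_i)+2K(t_i)\le8\rho_I$. Since $S\le S_f$,

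$$
\mathcal J\le24H_I^2,\qquad |Y|\le48\,\kappa\,\frac{H_I^2}{M_*^2}. \tag{25}
$$

This constant is also optimal. It is approached if a little radiation is produced just before $V$ turns suddenly into kinetic energy.

**Oscillating curvature.** If the inflaton oscillates many times, $\mathcal J$ can be large. A bound uniform over all histories is still possible when the kinetic equation (22) is valid.

*Let $\Gamma=\gamma T^m$ with $m>2$, and let $N(t_i)=0$. Suppose that the total equation of state stays in $[-1,1]$, that $S$ never decreases, and that the universe ends in radiation domination. Then*

$$
|Y|\le18\,c_m\,\kappa\,\frac{H_I^3}{M_*^2T_I},\qquad T_I=\left(\frac{H_I}{\gamma}\right)^{1/m}, \tag{26}
$$

*where $c_m=(m-1)\,m^{-1/m}\,\Gamma_{\rm E}(1-1/m)$ and $\Gamma_{\rm E}$ is Euler's gamma function.*

The solution of Eq. (22) is

$$
Y=\kappa\int F\dot\theta\,dt,\qquad F=\frac{S}{S_f}\frac{\Gamma}{T}e^{-W},\qquad W=\int_t^\infty\Gamma\,dt' .
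$$

Put $y=(S/S_f)^{1/3}\le1$, so that $T=Cy/a$ with $C$ constant. Then $F\propto y^{m+2}a^{1-m}e^{-W}$, and only the factor $a^{1-m}$ can decrease. The total decrease of $F$ is therefore at most $(m-1)\int F\,d\ln a$. Set $F=0$ before $t_i$. Because $F$ also vanishes at late times, its total variation is twice its total decrease.

The condition on the equation of state gives $H\le H_I$ and $-6H_I^2\le\mathcal R\le12H_I^2$. We subtract the midpoint of this range from $\mathcal R$ and integrate by parts, a step used for a fixed weight in Ref. [12]. The result is

$$
|Y|\le\frac{18\,\kappa H_I^2}{M_*^2}\,(m-1)\int F\,d\ln a . \tag{27}
$$

To bound the integral for all histories at once, define $W_0=H_I^{-1}\int_a^\infty\Gamma\,d\ln a'$, which satisfies $W_0\le W$. From $y\le1$ we have $mW_0\le(C/aT_I)^m$, and hence

$$
\frac{y^3}{T}\le\frac aC\le\frac{(mW_0)^{-1/m}}{T_I}.
$$

Using $\Gamma\,d\ln a=H_I|dW_0|$, we obtain

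$$
\int F\,d\ln a\le\frac{H_I}{T_I}\int_0^\infty(mW_0)^{-1/m}e^{-W_0}\,dW_0 .
$$

Substitution in Eq. (27) proves Eq. (26). We do not claim that $c_m$ is optimal.

**Comparison with observation.** In the Standard Model, the charge that survives sphalerons is $B-L$, so we take $J^\mu$ to be its current. Let $\mathsf y$ denote hypercharge. Summing over species, with bosons counted twice, gives

$$
\sum(B-L)^2=13,\qquad \sum(B-L)\,\mathsf y=8,\qquad \sum\mathsf y^2=11 .
$$

Hypercharge neutrality then gives $g_b=13-8^2/11=79/11$. Sphalerons convert a fraction $28/79$ of $B-L$ into baryon number [17]. For the final baryon asymmetry we may therefore use $g_b=28/11$, which gives $\kappa=9.06\times10^{-3}$.

For vacuum tensor modes, the limit $r<0.036$ [18] and the scalar amplitude $A_s=2.1\times10^{-9}$ [3] imply

$$
H_I^2/M_P^2=\pi^2A_sr/2\lesssim3.73\times10^{-10}. \tag{28}
$$

The resulting bounds are listed below. The first row uses Eq. (5) and the others use Eq. (28). The last row uses the one-flavor rate of the Weinberg operator, with $m=3$, $c_3=1.878$ and $\gamma\simeq6.7\times10^{-32}\,\mathrm{GeV}^{-2}$ [12,19].

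| Background | Assumption | Upper bound on $Y\,(M_*/M_P)^2$ | Required $M_*/M_P$ |
|---|---|---|---|
| Vacuum inflation | Eq. (16) | $6.8\times10^{-11}$ | $<0.89$ |
| Decaying fluids | Eq. (16) | $5.9\times10^{-11}$ | $<0.83$ |
| Rolling scalar | Eq. (16) | $1.7\times10^{-10}$ | $<1.4$ |
| Any history with $-1\le w\le1$ | Eq. (22), Weinberg rate | $6.1\times10^{-12}$ | $<0.27$ |

## III. DISCUSSION AND CONCLUSION

We have found the largest asymmetry that the interaction (2) can produce on a given background when charge fluctuations are at most thermal. In vacuum inflation it is at least seven times smaller than the estimate of Ref. [10], which is also the value of the upper bound of Ref. [11] on this background. The model needs a cutoff below the Planck scale, even with the full Standard Model charge content.

Unlike the equilibrium bound, Eq. (17) stays finite for arbitrarily sudden transitions. This is what makes the uniform results (24) and (25) possible. For a Standard Model plasma, the observed asymmetry requires $r\gtrsim0.053\,(M_*/M_P)^2$ with decaying fluids and $r\gtrsim0.019\,(M_*/M_P)^2$ with a rolling scalar. The first condition already fails for $M_*=M_P$, and a somewhat tighter limit on $r$ would exclude the second. When the curvature varies slowly compared with $1/T$ and Eq. (22) applies, the bound of Ref. [11] can be the stronger one.

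Equation (12) is exact for a given classical metric, while the numerical limits derived from it also use Eq. (16). A charged condensate or a strongly baryon-violating vacuum could have larger fluctuations. To recover the estimate of Ref. [10] in this way, the variance would have to exceed its thermal value at least sevenfold at some time. The Hamiltonian (14) shows that the bound is optimal under our assumption, but we do not claim that a realistic particle model reaches it. We have also not treated the backreaction of Eq. (2) on the metric [20,21].

The proof of Eq. (12) does not use the form of $\theta$. The same bound therefore holds when $\theta$ is any other curvature invariant, or the scalar field of spontaneous baryogenesis.
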